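\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\RR{\mathbb{R}}
\def\MM{\mathcal{M}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A proof by hand that $\lambda_1,\lambda_2,\lambda_4$ do not determine a triangle]{The first, second and fourth eigenvalues do not determine a triangle: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'omez-Serrano and Orriols \cite{GSO} proved, with the help of a computer, that two non-isometric triangles can share their first, second and fourth Dirichlet eigenvalues. We give a short proof that needs no computer. The map sending the shape of a triangle to $(\lambda_2/\lambda_1,\lambda_4/\lambda_1)$ preserves orientation at the $30^\circ$--$60^\circ$--$90^\circ$ triangle, whereas the image of the isosceles triangles winds clockwise around a point. An injective map cannot do both. The calculations consist of integrating the squares of five trigonometric polynomials and comparing a few tabulated zeros of the Airy function and its derivative.
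\end{abstract}

\maketitle

\section{Introduction}

Kac's question \cite{Kac}, whether one can hear the shape of a drum, asks if a bounded planar domain $D$ can be recovered from the eigenvalues $0<\lambda_1<\lambda_2\le\lambda_3\le\dots$ of the Dirichlet problem
\[
  -\Delta u=\lambda u \ \text{ in } D,\qquad u=0 \ \text{ on } \partial D.
\]
The answer is negative for general polygons, by the examples of Gordon, Webb and Wolpert \cite{GWW}. It is positive within the class of triangles, as shown by Durso \cite{Durso} and, more simply, by Grieser and Maronna \cite{GM}.

These positive results involve the whole spectrum. Chang and DeTurck \cite{CD} proved that finitely many eigenvalues are enough, their number depending on the triangle. As a triangle has three parameters, one may hope that three eigenvalues suffice. The numerical study of Antunes and Freitas \cite{AF} suggested that this is so for $\lambda_1,\lambda_2,\lambda_3$ but not for $\lambda_1,\lambda_2,\lambda_4$. The second statement was confirmed by G\'omez-Serrano and Orriols \cite{GSO}, and our purpose is to give a new proof of their theorem:

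\begin{thm}\label{main_thm}
There are non-isometric triangles $T$ and $T'$ with
\[
  \lambda_1(T)=\lambda_1(T'),\qquad \lambda_2(T)=\lambda_2(T'),\qquad \lambda_4(T)=\lambda_4(T').
\]
\end{thm}

\begin{rmk}\label{rmk_many}
The same argument shows that uncountably many pairwise non-similar triangles $T$ have such a partner $T'$.
\end{rmk}

The two earlier proofs known to us are computer-assisted. Both study the quotients $\xi_{k1}=\lambda_k/\lambda_1$ as functions of the shape, as we will. In \cite{GSO}, $\xi_{21}$ and $\xi_{41}$ are enclosed along the sides of two small parallelograms of shapes, and the Poincar\'e--Miranda theorem is applied to each parallelogram. The enclosures combine finite elements, the method of particular solutions and interval arithmetic, and take about 42 hours of computation. Recently Cavallina, Endo and Liu \cite{CEL} described several topological obstructions to the injectivity of a pair of eigenvalue quotients. They used the multiple eigenvalues of the $30^\circ$--$60^\circ$--$90^\circ$ triangle to exclude infinitely many triples of higher eigenvalues. They also excluded all the triples $\lambda_1,\lambda_4,\lambda_k$, by means of validated bounds for $\xi_{41}$ and its derivatives.

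Both proofs work in a region where the spectrum is not explicit. We avoid this by comparing the orientation of the map $F=(\xi_{21},\xi_{41})$ in two places where it can be computed. At the $30^\circ$--$60^\circ$--$90^\circ$ triangle the eigenfunctions are trigonometric polynomials, and the Jacobian of $F$ is positive. For thin isosceles triangles the spectrum is governed by the Airy function, and there the orientation is the opposite one. A winding number turns this mismatch into the failure of injectivity. The argument does not locate $T$ and $T'$. Nor does it give the complements to Theorem~\ref{main_thm} that the computations provide, namely an open set of such triangles \cite[Remark 1.2]{GSO} and the triples $\lambda_1,\lambda_4,\lambda_k$ of \cite{CEL}.

The analytic ingredients are known, and what is new here is the comparison of orientations. The explicit spectrum goes back to Lam\'e (see \cite{McCartin}). We differentiate eigenvalues with Hadamard's formula, in terms of moments of the squared normal derivative on the sides; see \cite{Christianson,FV} for related uses of such integrals on triangles. The asymptotics for thin triangles can be found, in more general or more precise forms, in the work of Freitas \cite{Freitas}, Friedlander and Solomyak \cite{FS} and Ourmi\`eres-Bonafos \cite{OB}. We include short proofs of the versions of Hadamard's formula and of the asymptotics that we need.

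Section~\ref{section:regimes} studies $F$ in the two regimes, Section~\ref{section:proof} proves Theorem~\ref{main_thm}, and Section~\ref{section:details} evaluates the integrals used in Section~\ref{section:regimes}.

\section{Computing the spectrum in two regimes}\label{section:regimes}

Let $A=(0,0)$ and $B=(1,0)$. Ordering the sides as $|BC|\le|AC|\le|AB|$, we see that every triangle is similar to $ABC$ for exactly one point $C$ of
\[
  \MM=\{(c_x,c_y): c_x\ge 1/2,\ c_y>0,\ c_x^2+c_y^2\le 1\}.
\]
This is a convex set bounded by a bottom edge, a circular arc and a vertical segment. The last two parametrize the isosceles triangles. We regard the eigenvalues of $ABC$, and hence $F=(\xi_{21},\xi_{41})$, as functions of $C\in\MM$. Pulling back the Rayleigh quotient to a fixed triangle by an affine map gives a quadratic form whose coefficients are smooth in $C$. Therefore each $\lambda_k$ is continuous, and it is smooth near any point where it is simple.

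\subsection{First regime: the half-equilateral triangle}

The interior point $C_0=(3/4,\sqrt3/4)$ of $\MM$ gives the triangle $T_0$ with angles $30^\circ$, $60^\circ$, $90^\circ$ at $A$, $B$, $C_0$. Its eigenfunctions are those of the equilateral triangle of side $1$ that are odd across an altitude. Its eigenvalues, with multiplicity, are thus
\[
  \tfrac{16\pi^2}{9}\,(i^2+ij+j^2),\qquad i>j\ge1 \text{ integers};
\]
see \cite{McCartin} or \cite[Lemma 4.1]{CEL}. The first five values of $i^2+ij+j^2$ are $7,13,19,21,28$, so $\lambda_1,\dots,\lambda_4$ are simple.

Write the points of $T_0$ as $C_0+s(B-C_0)+t(A-C_0)$, with $s,t>0$ and $s+t<1$. These coordinates are orthogonal, and $\Delta=4\partial_s^2+\frac43\partial_t^2$. With $e_{i,j}=\sin(i\pi s/3)\sin(j\pi t)$, eigenfunctions for $\lambda_1,\lambda_2,\lambda_4$ are
\[
  u_1=e_{5,1}+e_{4,2}+e_{1,3},\qquad
  u_2=-e_{7,1}+e_{5,3}+e_{2,4},\qquad
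  u_4=e_{9,1}+e_{6,4}+e_{3,5}.
\]
Indeed, $-\Delta e_{i,j}=\frac{4\pi^2}{9}(i^2+3j^2)e_{i,j}$, and on the hypotenuse $t=1-s$ the terms cancel by the product-to-sum formula. Up to constant factors, the normal derivative of $u_k$ is $f_k(t)$ on the leg $C_0A$ and $g_k(s)$ on the leg $C_0B$, where
\begin{align*}
  f_1&=5\sin\pi t+4\sin2\pi t+\sin3\pi t, &
  g_1&=3\sin\tfrac{\pi s}{3}+2\sin\tfrac{4\pi s}{3}+\sin\tfrac{5\pi s}{3},\\
  f_2&=-7\sin\pi t+5\sin3\pi t+2\sin4\pi t, &
  g_2&=4\sin\tfrac{2\pi s}{3}+3\sin\tfrac{5\pi s}{3}-\sin\tfrac{7\pi s}{3},\\
  f_4&=3\sin\pi t+2\sin4\pi t+\sin5\pi t, &
  g_4&=5\sin\pi s+4\sin2\pi s+\sin3\pi s.
\end{align*}
The derivatives of the eigenvalues depend only on the centers of mass of $f_k^2$ and $g_k^2$, which we record through
\[
  m(f)=\pi^2\,\frac{\int_0^1(\frac12-t)f(t)^2\,dt}{\int_0^1 f(t)^2\,dt}.
\]

\begin{lemma}\label{hadamard}
Write $C=C_0+a(C_0-A)+b(C_0-B)$. At $a=b=0$ we have, for $k=1,2,4$,
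\[
  \partial_a\log\lambda_k=-1-\frac{2}{\pi^2}\,m(g_k),\qquad
  \partial_b\log\lambda_k=-1-\frac{2}{\pi^2}\,m(f_k).
\]
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_k$ and $u=u_k/\|u_k\|_{L^2(T_0)}$. If $T_0$ is deformed by $\mathrm{id}+\eps V$, where $V$ is an affine vector field, the pulled-back Rayleigh quotient has numerator $\int|(\mathrm{Id}+\eps DV)^{-\mathsf T}\nabla u|^2$ and denominator $\int u^2$. Since $\lambda$ is simple, its derivative at $\eps=0$ is
\begin{equation}\label{eq:hadamard}
  \lambda'=-2\int_{T_0}\nabla u\cdot DV\,\nabla u=-\int_{\partial T_0}(\partial_nu)^2\,V\cdot n,
\end{equation}
with $n$ the outer normal. The second equality follows by integrating the identity
\[
  \dv\big(2(V\cdot\nabla u)\nabla u+(\lambda u^2-|\nabla u|^2)V\big)
  =2\,\nabla u\cdot DV\,\nabla u+(\lambda u^2-|\nabla u|^2)\dv V,
\]
whose last term has integral zero because $\dv V$ is constant.

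Varying $b$ corresponds to $V=(1-s-t)(C_0-B)$. Then $V\cdot n$ equals $(1-t)|C_0B|$ on the leg $C_0A$ and vanishes on the other two sides. For the dilation centered at $B$, which has $\lambda'=-2\lambda$, the function $V\cdot n$ equals $|C_0B|$ on $C_0A$ and again vanishes on the other two sides. Dividing the two instances of \eqref{eq:hadamard} gives
\[
  \partial_b\log\lambda=-2\,\frac{\int_0^1(1-t)f_k^2\,dt}{\int_0^1f_k^2\,dt}=-1-\frac{2}{\pi^2}\,m(f_k).
\]
Exchanging the roles of $A$ and $B$ gives the formula for $\partial_a$.
\end{proof}

The moments are evaluated exactly in Section~\ref{section:details}. Rounded to two decimals, they are
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
  k & 1 & 2 & 4\\ \hline
  m(f_k) & 2.06 & 0.45 & 0.69\\
  m(g_k) & 0.90 & 0.43 & 2.06
\end{array}
\end{equation}

\begin{prop}\label{jacobian}
The map $F$ is smooth near $C_0$, and $\det DF(C_0)>0$.
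\end{prop}

\begin{proof}
Smoothness follows from the simplicity of $\lambda_1,\lambda_2,\lambda_4$. By Lemma~\ref{hadamard}, $\partial_a\xi_{k1}$ has the sign of $m(g_1)-m(g_k)$ and $\partial_b\xi_{k1}$ has the sign of $m(f_1)-m(f_k)$. By \eqref{eq:table},
\[
  \begin{pmatrix}\partial_a\xi_{21}&\partial_b\xi_{21}\\ \partial_a\xi_{41}&\partial_b\xi_{41}\end{pmatrix}
  \quad\text{has the signs}\quad
  \begin{pmatrix}+&+\\-&+\end{pmatrix},
\]
so its determinant is positive. The coordinates $(a,b)$ are positively oriented, because $\det(C_0-A,C_0-B)=\sqrt3/4$.
\end{proof}

\subsection{Second regime: thin triangles}

We first observe that $F$ collapses the bottom edge of $\MM$ to a point.

\begin{lemma}\label{collapse}
Setting $F=(1,1)$ on the bottom edge extends $F$ continuously to $\overline\MM$.
\end{lemma}

\begin{proof}
The triangle $ABC$ lies in a strip of height $c_y$, so $\lambda_1\ge\pi^2/c_y^2$. For $0<\delta<1$ it contains a rectangle of width $\delta$ and height $(1-\delta)c_y$, so $\lambda_4\le\pi^2(1-\delta)^{-2}c_y^{-2}+16\pi^2\delta^{-2}$. Taking $\delta=\sqrt{c_y}$ gives $1<\xi_{21}\le\xi_{41}\le(1-\sqrt{c_y})^{-2}+16c_y$.
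\end{proof}

Next we find the directions from which isosceles triangles approach that point. Near the bottom edge, the circular arc and the vertical segment correspond, up to similarity, to the \emph{sharp} and the \emph{flat} isosceles triangles
\begin{align*}
  \text{sharp:}\quad T_\eps&=\{0<x<1,\ \eps x/2<y<\eps(1-x/2)\}, & I&=(0,\infty),\\
  \text{flat:}\quad T_\eps&=\{|x|<1,\ 0<y<\eps(1-|x|)\}, & I&=\RR,
\end{align*}
with $\eps\to0$. In both cases $T_\eps$ lies in the strip $I\times(0,\eps)$, and its vertical section at $x$ is an interval of length $\eps(1-|x|)$. Let $\mu_1<\mu_2<\dots$ be the eigenvalues of $-d^2/dz^2+|z|$ on $I$, with the Dirichlet condition at $0$ in the sharp case.

\begin{lemma}\label{airy}
Define $\ell$ by $\ell^{-3}=2\pi^2\eps^{-2}$. In both cases, for each fixed $k$,
\[
  \lambda_k(T_\eps)=\pi^2\eps^{-2}+(\mu_k+o(1))\,\ell^{-2}\qquad\text{as }\eps\to0.
\]
\end{lemma}

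\begin{proof}
Let $Q(u)=\int(|\nabla u|^2-\pi^2\eps^{-2}u^2)$ and fix $\eta\in(0,1)$.

\emph{Lower bound.} Extend $u\in H^1_0(T_\eps)$ by zero to the strip and write
\[
  u=v(x)\sqrt{2/\eps}\,\sin(\pi y/\eps)+w(x,y),
\]
with $w(x,\cdot)$ orthogonal to the sine. Then $\|u\|^2=\|v\|^2+\|w\|^2$ and $\|u_x\|\ge\|v'\|$. We bound $E(x)=\int(u_y^2-\pi^2\eps^{-2}u^2)\,dy$ in two ways, by the sine series on $(0,\eps)$ and by the Poincar\'e inequality on the section of $T_\eps$:
\[
  E(x)\ge 3\pi^2\eps^{-2}\int w^2\,dy,\qquad
  E(x)\ge\pi^2\eps^{-2}\big((1-|x|)^{-2}-1\big)\int u^2\,dy\ge\ell^{-3}|x|\,v(x)^2 .
\]
Combining these with weights $\eta$ and $1-\eta$, we get
\[
  Q(u)\ge(1-\eta)\int_I\big(v'^2+\ell^{-3}|x|v^2\big)\,dx+3\eta\pi^2\eps^{-2}\|w\|^2 .
\]
By scaling, the operator $-d^2/dx^2+\ell^{-3}|x|$ on $I$ has eigenvalues $\mu_j\ell^{-2}$. Requiring $v$ to be orthogonal to its first $k-1$ eigenfunctions imposes $k-1$ linear conditions on $u$. Under these conditions $Q(u)\ge(1-\eta)\mu_k\ell^{-2}\|u\|^2$ for small $\eps$, since $\ell^{-2}=o(\eps^{-2})$. The max--min principle gives $\lambda_k-\pi^2\eps^{-2}\ge(1-\eta)\mu_k\ell^{-2}$.

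\emph{Upper bound.} Choose a $k$-dimensional subspace of $C_c^\infty(I)$ on which $\int(\varphi'^2+|z|\varphi^2)\le(\mu_k+\eta)\int\varphi^2$. For $\varphi$ in this subspace and $\eps$ small, put $u=\varphi(x/\ell)\psi(x,y)\in H^1_0(T_\eps)$. Here $\psi(x,\cdot)$ is the positive, $L^2$-normalized first Dirichlet eigenfunction of the section at $x$. The normalization gives $\int\psi\psi_x\,dy=0$, so
\[
  Q(u)=\int_I\Big(\ell^{-2}\varphi'(x/\ell)^2+U(x)\varphi(x/\ell)^2\Big)dx,\qquad
  U(x)=\pi^2\eps^{-2}\big((1-|x|)^{-2}-1\big)+\int\psi_x^2\,dy .
\]
We have $\psi=\eps^{-1/2}\Psi(x,y/\eps)$ with $\Psi$ independent of $\eps$ and Lipschitz for $|x|\le1/2$, so the last integral is bounded there. On the support of $u$ we have $x=O(\ell)$, and hence $U(x)=\ell^{-3}|x|+O(\ell^{-1})$. It follows that $Q(u)\le(\mu_k+\eta+O(\ell))\ell^{-2}\|u\|^2$, uniformly on the subspace. The min--max principle gives $\lambda_k-\pi^2\eps^{-2}\le(\mu_k+\eta+O(\ell))\ell^{-2}$.

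Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

Let $L$ be the line through $(1,1)$ with slope $12/5$.

\begin{prop}\label{slopes}
For small $\eps$, the point $(\xi_{21},\xi_{41})$ of $T_\eps$ lies strictly above $L$ in the sharp case and strictly below $L$ in the flat case.
\end{prop}

\begin{proof}
By Lemma~\ref{airy},
\[
  \frac{\xi_{41}-1}{\xi_{21}-1}=\frac{\lambda_4-\lambda_1}{\lambda_2-\lambda_1}\longrightarrow R:=\frac{\mu_4-\mu_1}{\mu_2-\mu_1}.
\]
The decaying solutions of $-\varphi''+z\varphi=\mu\varphi$ on $(0,\infty)$ are the multiples of $\Ai(z-\mu)$. So in the sharp case the numbers $-\mu_k$ are the zeros of $\Ai$. In the flat case they are the zeros of $\Ai'$ (even eigenfunctions) and of $\Ai$ (odd eigenfunctions). These zeros are tabulated in \cite[Table 10.13]{AS}. Rounded to two decimals,
\[
\begin{array}{c|cccc}
  & \mu_1&\mu_2&\mu_3&\mu_4\\ \hline
  \text{sharp}&2.34&4.09&5.52&6.79\\
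  \text{flat}&1.02&2.34&3.25&4.09
\end{array}
\]
Allowing for the rounding, $R\ge4.44/1.76>12/5$ in the sharp case, and $R\le3.08/1.31<12/5$ in the flat case.
\end{proof}

\section{Proof of Theorem \ref{main_thm} and the winding number of the isosceles triangles}\label{section:proof}

Let $\Gamma$ be the image under $F$ of $\partial\MM$, traversed counterclockwise. For $q\notin\Gamma$, let $W(q)$ be the winding number of $\Gamma$ around $q$. The function $W$ is locally constant, and it has the following standard properties:
\begin{enumerate}
  \item[(i)] If $W(q)\ne0$, then $q$ has a preimage in the interior $\MM^\circ$.
  \item[(ii)] If $q$ has exactly one preimage in $\overline\MM$, which lies in $\MM^\circ$, and $F$ is differentiable there with positive Jacobian, then $W(q)=1$.
\end{enumerate}
Both follow by shrinking $\partial\MM$ linearly inside the convex set $\overline\MM$. For (i), if there is no preimage, shrink it to any point. For (ii), shrink it to a small curve around the preimage, where $F$ can be replaced by its linearization.

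\begin{prop}\label{winding}
There is a point $q\notin\Gamma$ with $W(q)=-1$.
\end{prop}

\begin{proof}
We may omit the bottom edge, on which $F$ is constant. Parametrize the rest of $\Gamma$ by $r\in[0,1]$, going up the circular arc and then down the vertical segment, so that $\Gamma(0)=\Gamma(1)=(1,1)$. By Proposition~\ref{slopes} there is $r_0\in(0,1/2)$ such that $\Gamma(r)$ is strictly above $L$ for $0<r\le r_0$ and strictly below $L$ for $1-r_0\le r<1$. On the compact interval $[r_0,1-r_0]$ the function $\xi_{21}$ has a minimum greater than $1$. Choose $q\in L$ with abscissa strictly between $1$ and this minimum. Then $q\notin\Gamma$.

The curve starts on $L$ to the left of $q$, moves above $L$, then stays to the right of $q$, and returns below $L$. Thus it turns once clockwise around $q$. Explicitly, let $\alpha=\arctan(12/5)$ and take the continuous argument of $\Gamma(r)-q$ that starts at $\alpha+\pi$. On the three successive intervals it lies in $(\alpha,\alpha+\pi)$, in $(-\pi/2,\pi/2)$ and in $(\alpha-\pi,\alpha)$, and so it ends at $\alpha-\pi$.
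\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Suppose that $F$ is injective on $\MM$. Since $F$ does not take the value $(1,1)$ on $\MM$, the connected set $F(\MM^\circ)$ is disjoint from $\Gamma$, and so $W$ is constant on it. By Proposition~\ref{jacobian} and (ii), the constant is $W(F(C_0))=1$. But by Proposition~\ref{winding} and (i), $F(\MM^\circ)$ contains a point where $W=-1$, a contradiction.

Hence two non-similar triangles have the same quotients $\xi_{21}$ and $\xi_{41}$. Rescale one of them so that their first eigenvalues agree. Then their second and fourth eigenvalues agree too, and the triangles are not isometric.
\end{proof}

To obtain Remark~\ref{rmk_many}, suppose that the set $N$ of points of $\MM$ that share their image with another point is countable. Then $\MM^\circ\setminus N$ is connected and has points arbitrarily close to $C_0$, so as above $W=1$ on its image. The nonempty open set $\{W=-1\}$ would then lie in the countable set $F(N)$ by (i), which is impossible.

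\section{Details of the calculation}\label{section:details}

It remains to verify \eqref{eq:table}. Everything follows from the product-to-sum formula and
\begin{equation}\label{eq:cos}
  \int_0^1\cos\omega t\,dt=\frac{\sin\omega}{\omega},\qquad
  \int_0^1(\tfrac12-t)\cos\omega t\,dt=\frac{1-\cos\omega}{\omega^2}-\frac{\sin\omega}{2\omega}.
\end{equation}

For $f=\sum_j c_j\sin j\pi t$ with integer frequencies $j$, these give
\[
  m(f)=\frac{16}{\sum_j c_j^2}\sum_{\substack{i<j\\ i+j\text{ odd}}}\frac{ij\,c_ic_j}{(j^2-i^2)^2}.
\]
Therefore
\begin{align*}
  m(f_1)=m(g_4)&=\tfrac{16}{42}\big(\tfrac{40}{9}+\tfrac{24}{25}\big)=2.058\ldots,\\
  m(f_2)&=\tfrac{16}{78}\big(-\tfrac{56}{225}+\tfrac{120}{49}\big)=0.451\ldots,\\
  m(f_4)&=\tfrac{16}{14}\big(\tfrac{24}{225}+\tfrac{40}{81}\big)=0.686\ldots.
\end{align*}

For $g=g_1$ and $g=g_2$ we expand $g^2=\sum_{n\ge0} b_n\cos(n\pi s/3)$. The nonzero coefficients are:
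\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccccccccccc}
  n&0&1&2&3&4&5&6&7&8&9&10&12&14\\ \hline
  g_1^2&7&2&-\frac92&6&3&-6&-3&&-2&-2&-\frac12&&\\
  g_2^2&13&&-3&12&-8&-4&&-12&&4&-\frac92&3&-\frac12
\end{array}
\]
In both cases $\sum_{n\ge1}b_n\sin(n\pi/3)/n=0$, since this sum is $\sqrt3/2$ times
\[
  2-\tfrac94-\tfrac34+\tfrac65-\tfrac14+\tfrac1{20}=0
  \qquad\text{and}\qquad
  -\tfrac32+2+\tfrac45-\tfrac{12}{7}+\tfrac9{20}-\tfrac1{28}=0,
\]
respectively. So the sine terms coming from \eqref{eq:cos} cancel, and
\[
  m(g)=\frac{9}{b_0}\sum_{n\ge1}b_n\,\frac{1-\cos(n\pi/3)}{n^2}.
\]
This yields the last two entries of \eqref{eq:table}:
\begin{align*}
  m(g_1)&=\tfrac97\big(1-\tfrac{27}{16}+\tfrac43+\tfrac9{32}-\tfrac3{25}-\tfrac3{64}-\tfrac4{81}-\tfrac3{400}\big)=0.904\ldots,\\
  m(g_2)&=\tfrac9{13}\big(-\tfrac98+\tfrac83-\tfrac34-\tfrac2{25}-\tfrac6{49}+\tfrac8{81}-\tfrac{27}{400}-\tfrac3{784}\big)=0.426\ldots.
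\end{align*}

\end{document}
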